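\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thmu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
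\newtheorem{example}[theorem]{Example}

\title[Kuznetsov components of Enriques surfaces]{Non-existence of stability conditions on Kuznetsov components of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kuznetsov component of a generic Enriques surface admits no Bridgeland stability condition. No support property or compatibility with the Serre functor is assumed. In the first part of the paper, we relate the derived category of the surface to two auxiliary categories, one carrying a stability condition and the other semisimple. In the second part, we use them to prove a version of Mukai's inequality for the Kuznetsov component. It implies that each of the ten $3$-spherical objects of this category lies in a shift of the heart of every bounded t-structure, although its Grothendieck class is torsion.
\end{abstract}

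\maketitle

\section{Introduction}

Stability conditions on triangulated categories were introduced by Bridgeland \cite{Br07}, and deciding which categories carry one is a basic problem of the theory. By a recent theorem of Li, the derived category of every smooth complex projective variety does \cite{Li}. For semiorthogonal components the situation is less clear. Bayer, Lahoz, Macr\`i and Stellari constructed stability conditions on the Kuznetsov components of cubic fourfolds and of many Fano threefolds \cite{BLMS}, and these have become a standard tool for studying moduli spaces and Torelli problems \cite{PS}. On the other hand, Haiden and Wu found a smooth and proper category with Grothendieck group of positive rank and no stability condition \cite{HW}.

Enriques surfaces supply the best known Kuznetsov components outside the Fano setting. An Enriques surface $X$ is \emph{unnodal} if it contains no smooth rational curve, which is the generic case. Such a surface carries ten mutually orthogonal exceptional line bundles \cite{Zube}, and so there is a semiorthogonal decomposition
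\[
\D^b(X)=\langle \Ku(X),L_1,\dots,L_{10}\rangle .
\]
Li, Nuer, Stellari and Zhao proved that $\Ku(X)$ determines $X$ \cite{LNSZ}; see \cite{LSZ} for the nodal case and \cite{IK} for a relation with quartic double solids. Their proof uses no stability conditions. It rests instead on ten $3$-spherical objects $S_1,\dots,S_{10}$ of $\Ku(X)$.

To our knowledge, it has remained open whether $\Ku(X)$ has a stability condition. We refer to the survey \cite{PS} for the context of this question. The criterion of \cite{BLMS} cannot be applied to the known stability conditions on $X$ \cite{MMS}, as these are invariant under tensoring with the canonical bundle. Arguments comparing Serre dimensions, as in \cite{KP}, can only exclude stability conditions that are Serre-invariant. We answer the question in the negative.

\begin{thmu}[see \cref{thm:main}]
Let $X$ be an unnodal Enriques surface. Then $\Ku(X)$ admits no stability condition.
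\end{thmu}

The theorem holds for every orthogonal collection of ten line bundles on $X$. It also holds on nodal surfaces, provided that the ten line bundles are orthogonal and have the same degree with respect to some ample divisor.

The classes of the objects $S_i$ are torsion, so every central charge vanishes on them. This is not an obstruction in itself, since $S_i$ might have Harder--Narasimhan factors whose charges cancel. We show that this never happens, for a reason that only involves t-structures.

\begin{thmu}[see \cref{thm:t-structures}]
Let $\A$ be the heart of a bounded t-structure on $\Ku(X)$. Then each $S_i$ is a shift of an object of $\A$.
\end{thmu}

The main step is the following estimate. It says that an object which is not built from the $S_i$ has too many self-extensions to occur as a truncation of one of them.

\begin{thmu}[see \cref{thm:estimate}]
Let $E$ be a non-zero object of $\Ku(X)$ with no non-zero direct summand in the thick subcategory generated by $S_1,\dots,S_{10}$. Then $\dim\Hom(E,E[1])\geq 2$, and
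\[
\dim\Hom(E,E[1])>\dim\Hom(E,S_i[m])\qquad\text{for all $i$ and $m$.}
\]
\end{thmu}

On a K3 surface, estimates of this kind follow from Mukai's lemma, which uses Serre duality to show that the number of self-extensions is superadditive along Harder--Narasimhan filtrations \cite{Mukai,HMS}. We cannot argue in this way inside $\Ku(X)$, where no such filtrations are available. Instead we pass to the quotient of $\D^b(X)$ by the twenty line bundles $L_i$ and $L_i\otimes\omega_X$. The quotient has a stability condition, in line with the theory of massless objects in \cite{BPPW}, but Serre duality fails there. The failure is measured by a singularity category in the sense of Buchweitz \cite{Buch}, and this category turns out to be semisimple. The key observation is \cref{prop:mukai}: Mukai's inequality becomes valid once we subtract half the number of self-extensions in the singularity category. For objects of $\Ku(X)$, the corrected quantity is a lower bound for the actual number of self-extensions.

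In \cref{sec:background} we recall what we need about stability conditions and Enriques surfaces. \Cref{sec:quotient} describes the quotient and the singularity category. The three theorems above are proved in \cref{sec:main}.

\subsection{Conventions and notation}
We work over an algebraically closed field $K$ of characteristic different from $2$, and $(-)^\vee$ denotes the $K$-dual. We write $\Hom^m(E,F)=\Hom(E,F[m])$, and $\hom^m(E,F)$ for its dimension. Morphism spaces without a subscript are taken in the derived category of the surface. Subcategories are full, and modules are right modules.

\section{Background and preliminaries}\label{sec:background}

\subsection{Stability conditions}
Let $\A$ be an abelian category. A \emph{stability function} on $\A$ is a homomorphism $Z\colon K_0(\A)\to\mathbb{C}$ such that $Z(E)\in\R_{>0}\,e^{\pi\sqrt{-1}\,\phi}$ with $0<\phi\leq1$ for every non-zero object $E$. The number $\phi$ is the \emph{phase} of $E$, and semistable and stable objects are defined by comparing phases of subobjects.

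A \emph{stability condition} on a triangulated category $\D$ consists of the heart $\A$ of a bounded t-structure and a stability function on $\A$ for which Harder--Narasimhan (HN) filtrations exist \cite[Proposition 5.3]{Br07}. We impose no further requirements. Every object of $\D$ then has an HN filtration by shifts of semistable objects with decreasing real phases, and there are no non-zero morphisms from a semistable object to one of smaller phase.

We use two standard facts.

\begin{lemma}[see {\cite[Proposition 4.10]{MS}}]\label{lem:HN}
Let $Z$ be a stability function with values in $\Z[\sqrt{-1}]$ on a noetherian abelian category. Then HN filtrations exist. Every semistable object has a finite filtration by stable objects of the same phase.
\end{lemma}

The second assertion holds because $|Z|$ is additive on objects of a fixed phase and is at least $1$ on each non-zero object.

\begin{lemma}[see \cite{CR,AGH}]\label{lem:quotient}
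Let $\A$ be the heart of a bounded t-structure on $\D$, and let $\A_0\subseteq\A$ be a Serre subcategory. Let $\D_0$ be the thick subcategory of objects with all cohomologies in $\A_0$. Then $\D/\D_0$ has a bounded t-structure with heart $\A/\A_0$ for which the quotient functor is t-exact.
\end{lemma}

\subsection{Enriques surfaces}
From now on $X$ is an Enriques surface. Its canonical bundle $\omega$ has order two, and we have $H^*(\mathcal{O}_X)=K$ and $H^*(\omega)=K[-2]$. We write $g$ for the involution $-\otimes\omega$ of $\D^b(X)$. Serre duality then takes the form
\begin{equation}\label{eq:serre}
\Hom^m(E,F)\cong\Hom^{2-m}(F,gE)^\vee\cong\Hom^{2-m}(gF,E)^\vee .
\end{equation}
By Riemann--Roch, the Euler form $\chi$ is symmetric, and
\[
\chi(E,E)=(\rk E)^2+2\rk E\cdot\ch_2E-c_1(E)^2 .
\]
The lattice of divisors modulo numerical equivalence has signature $(1,9)$. Hence $\chi$ has signature $(10,2)$ on the numerical Grothendieck group $K_{\mathrm{num}}(X)$. The functor $g$ acts trivially on this group.

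\begin{definition}\label{def:collection}
Line bundles $L_1,\dots,L_{10}$ on $X$ form a \emph{polarized orthogonal collection} if the following conditions hold:
\begin{enumerate}
\item $\Hom^*(L_i,L_j)=0$ for $i\neq j$;
\item there is an ample divisor $H$ such that the integer $\mu=H\cdot L_i$ is independent of $i$.
\end{enumerate}
The associated \emph{Kuznetsov component} is
\[
\Ku(X)=\{E\in\D^b(X)\mid\Hom^*(L_i,E)=0\text{ for all }i\}.
\]
\end{definition}

\begin{example}\label{ex:unnodal}
Suppose that $X$ is unnodal. Collections satisfying (1) exist by \cite{Zube}, see also \cite{LNSZ}. We claim that each of them also satisfies (2). By Riemann--Roch, the differences $c_1(L_i)-c_1(L_j)$ with $i\neq j$ have square $-2$, so they span a negative definite lattice of type $A_9$. Its orthogonal complement is generated by a class $H$ with $H^2>0$. As $X$ contains no curve of negative self-intersection, one of $\pm H$ is ample.
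\end{example}

We fix a polarized orthogonal collection for the rest of the paper. By \eqref{eq:serre}, we also have $\Hom^*(L_i,gL_j)=0$ for $i\neq j$. Following \cite{LNSZ}, we define $S_i$ by the triangle
\begin{equation}\label{eq:S}
L_i[-2]\longrightarrow gL_i\longrightarrow S_i\longrightarrow L_i[-1],
\end{equation}
where the first morphism is non-zero. This morphism becomes invertible under each functor $\Hom^*(L_j,-)$, so $S_i$ lies in $\Ku(X)$. Note that $\Hom^*(S_i,S_j)=0$ for $i\neq j$.

\begin{lemma}\label{lem:S}
The following statements hold:
\begin{enumerate}
\item The class of $S_i$ in $K_0(\Ku(X))$ is torsion.
\item For $E$ in $\Ku(X)$, we have $\hom^m(E,S_i)=\hom^{3-m}(gL_i,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=[\omega]-1$ in the ring $K_0(X)$. Then $x^2=-2x$. Since $x$ has rank zero and $X$ is a surface, we have $4x=x^3=0$. Now $[S_i]=x[L_i]$, and $K_0(\Ku(X))$ is a direct summand of $K_0(X)$. This gives (1).

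For (2), Serre duality yields $\Hom^*(E,gL_i)=0$. By \eqref{eq:S}, it follows that $\Hom^m(E,S_i)\cong\Hom^{m-1}(E,L_i)\cong\Hom^{3-m}(gL_i,E)^\vee$.
\end{proof}

\subsection{Numerical invariants}\label{subsec:numerical}
Let $\Pi$ be the quotient of $K_{\mathrm{num}}(X)\otimes\R$ by the span of the classes $[L_i]$. These classes are orthonormal for $\chi$, so their orthogonal complement is a negative definite plane. Consequently, the integer
\[
q(E)=\sum_{i=1}^{10}\chi(L_i,E)^2-\chi(E,E)
\]
is the value at $[E]$ of a positive definite quadratic form on $\Pi$. We also set
\begin{gather*}
\delta(E)=H\cdot c_1(E)-\mu\rk E,\qquad \rho(E)=\sum_{i=1}^{10}\chi(L_i,E)-\rk E,\\
Z(E)=-\rho(E)+\sqrt{-1}\,\delta(E).
\end{gather*}
Both $\delta$ and $\rho$ vanish on every $L_i$. They are linearly independent, as $\delta\neq0$ while a point has $\delta=0$ and $\rho=10$. Thus $Z$ induces an $\R$-linear isomorphism $\Pi\to\mathbb{C}$.

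\section{The quotient by the line bundles}\label{sec:quotient}

Let $G=\bigoplus_i(L_i\oplus gL_i)$, and let $\N\subseteq\D^b(X)$ be the thick subcategory generated by $G$. In this section we study the Verdier quotient
\[
\Q=\D^b(X)/\N .
\]
Since $g\N=\N$, the involution $g$ acts on $\Q$.

\subsection{The singularity category}
The graded algebra $\Lambda=\Hom^*(G,G)$ is a product of ten factors. Each factor is given by the quiver
\[
+\;\rightleftarrows\;-
\]
with both arrows in degree $2$ and all paths of length two equal to zero. The vertex $+$ corresponds to $L_i$ and the vertex $-$ to $gL_i$. In a strictly unital minimal model of $\RHom(G,G)$, a product of $n\geq 3$ arrows has degree $n+2$ and is therefore zero. Hence $\RHom(G,G)$ is formal, and we obtain a functor
\[
\Phi=\RHom(G,-)\colon\D^b(X)\longrightarrow\D_{\mathrm{fd}}(\Lambda)
\]
to the derived category of dg $\Lambda$-modules with finite dimensional total cohomology. It restricts to an equivalence from $\N$ to the category $\per\Lambda$ of perfect modules \cite{Keller}. In particular, it induces an exact functor
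\[
\Q\longrightarrow\Sg=\D_{\mathrm{fd}}(\Lambda)/\per\Lambda .
\]

We write $P_i^+=\Phi L_i$ and $P_i^-=\Phi gL_i$ for the indecomposable projective modules, and $k_i^\pm$ for their simple tops. There are triangles
\begin{equation}\label{eq:t}
k_i^\mp[-2]\longrightarrow P_i^\pm\longrightarrow k_i^\pm\xrightarrow{\ t\ }k_i^\mp[-1].
\end{equation}
Splicing them gives the minimal resolutions of the simple modules. We read off that $\Hom^*_\Lambda(k_i^\pm,\bigoplus_j(k_j^+\oplus k_j^-))$ has the composites $t^n$, for $n\geq0$, as a basis. In particular, we have
\[
\Hom^*_\Lambda(k_i^\pm,k_i^\pm)=K[u],\qquad\text{where $u=t^2$ has degree $-2$.}
\]
For $n\geq1$, let $C_{i,n}$ be the cone of $u^n\colon k_i^-\to k_i^-[-2n]$. It is perfect by \eqref{eq:t}.

\begin{lemma}\label{lem:modules}
The following statements hold:
\begin{enumerate}
\item Every object $M$ of $\D_{\mathrm{fd}}(\Lambda)$ is an iterated extension of the objects $H^n(M)[-n]$, each of which is a direct sum of shifted simple modules.
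\item The natural map from $\Hom^m_\Lambda$ to $\Hom^m_\Sg$ between two simple modules is bijective for $m\leq0$. For $m>0$ its source is zero.
\item There are homological functors $V_1,\dots,V_{10}$ from $\Sg$ to finite dimensional $\Z/2$-graded vector spaces, with the shift reversing parity, which induce isomorphisms
\[
\Hom^m_\Sg(M,M')\cong\bigoplus_i\{\text{linear maps }V_iM\to V_iM'\text{ of parity }m\}.
\]
The spaces $V_ik_i^+$ and $V_ik_i^-$ are one-dimensional of opposite parity, and $V_ik_j^\pm=0$ for $j\neq i$.
\item If the cohomology of $M$ vanishes at all vertices $+$, then $M$ is a direct sum of shifts of modules $k_i^-$ and $C_{i,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\Lambda^0$ is semisimple. Choose a $\Lambda^0$-complement $C$ to the boundaries in $M^n$. Then $C\oplus M^{>n}$ is a dg submodule of $M$ with cohomology $H^{\geq n}(M)$. If the cohomology of $M$ is concentrated in degree $n$, this submodule is quasi-isomorphic to $M$, and it projects quasi-isomorphically onto $H^n(M)[-n]$. This proves (1).

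The morphisms in the sequence $k_i^\pm\to k_i^\mp[-1]\to k_i^\pm[-2]\to\cdots$ have perfect cones. A given perfect module has no non-zero morphisms to the terms far enough to the right. Hence $\Hom^*_\Sg(M,k_i^\pm)$ is the colimit of $\Hom^*_\Lambda(M,-)$ along this sequence. In other words, morphisms between simple modules in $\Sg$ are obtained by inverting $t$, which gives (2).

In particular, we have $k_i^-\cong k_i^+[1]$ in $\Sg$, and $\Hom^*_\Sg(k_i^+,k_i^+)=K[u^{\pm1}]$ is a graded field. It follows that the finite direct sums of shifts of the $k_i^+$ are closed under cones. By (1), they exhaust $\Sg$. We obtain (3) by taking $V_i^\varepsilon M=\Hom^\varepsilon_\Sg(k_i^+,M)$ for $\varepsilon\in\{0,1\}$.

In the situation of (4), part (1) shows that $M$ lies in the thick subcategory generated by the mutually orthogonal objects $k_i^-$. A dg algebra with cohomology $K[u]$ is formal, so each $k_i^-$ generates a copy of $\per K[u]$. As $K[u]$ is a graded principal ideal domain, every object of $\per K[u]$ is a direct sum of shifts of $K[u]$ and of the modules $K[u]/(u^n)$, see also \cite{KYZ}. These correspond to $k_i^-$ and $C_{i,n}$ up to shift.
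\end{proof}

For objects $E$ and $F$ of $\D^b(X)$, we drop $\Phi$ from the notation and write $\Hom_\Lambda(E,F)$, $\Hom_\Sg(E,F)$ and $V_iE$. The next result describes how far $\Q$ is from satisfying Serre duality, and how morphisms on $X$ are recovered from $\Q$ and $\Lambda$.

\begin{proposition}\label{prop:sequences}
Let $E$ and $F$ be objects of $\D^b(X)$.
\begin{enumerate}
\item If $E$ or $F$ lies in $\N$, then $\Phi$ induces $\Hom^*(E,F)\cong\Hom^*_\Lambda(E,F)$.
\item For every $m$, there is an exact sequence
\begin{multline*}
\Hom_\Q^{2-m}(F,gE)^\vee\to\Hom^m_\Q(E,F)\\
\to\Hom^m_\Sg(E,F)\to\Hom_\Q^{1-m}(F,gE)^\vee .
\end{multline*}
\item The natural maps fit into a long exact sequence
\begin{multline*}
\cdots\to\Hom^m(E,F)\to\Hom^m_\Q(E,F)\oplus\Hom^m_\Lambda(E,F)\\
\to\Hom^m_\Sg(E,F)\to\Hom^{m+1}(E,F)\to\cdots .
\end{multline*}
\end{enumerate}
In particular, the spaces $\Hom^m_\Q(E,F)$ are finite dimensional.
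\end{proposition}

\begin{proof}
In the unbounded derived category of quasi-coherent sheaves, consider the localization triangle
\[
\Phi E\otimes^{\mathbf{L}}_\Lambda G\longrightarrow E\longrightarrow\widehat E\longrightarrow .
\]
By \cite[Theorem 2.1]{Neeman}, we have $\Hom(F,\widehat E)\cong\Hom_\Q(F,E)$. Serre duality remains valid when one argument is perfect and the other is an arbitrary quasi-coherent complex. Hence
\[
Y^m(F):=\Hom^m(\widehat E,F)\cong\Hom^{2-m}(gF,\widehat E)^\vee\cong\Hom_\Q^{2-m}(F,gE)^\vee .
\]
Applying $\Hom^*(-,F)$ to the triangle and using adjunction, we obtain a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to Y^m(F)\to\Hom^m(E,F)\xrightarrow{\Phi}\Hom^m_\Lambda(E,F)\to Y^{m+1}(F)\to\cdots
\end{equation}
which is natural in $F$. The terms $Y^m(F)$ vanish if $E$ or $F$ lies in $\N$, and this proves (1).

We now take the filtered colimit of \eqref{eq:les} over all morphisms $F\to F'$ with cone in $\N$. The terms $Y^m$ do not change, and $\Hom^m(E,F')$ has colimit $\Hom^m_\Q(E,F)$. We claim that $\Hom^m_\Lambda(E,F')$ has colimit $\Hom^m_\Sg(E,F)$. By (1), every morphism from a perfect module to $\Phi F'$ is the image of a morphism $N\to F'$ with $N$ in $\N$. So every morphism out of $\Phi F'$ with perfect cone is isomorphic to the image of some $F'\to F''$ with cone in $\N$. The claim follows by the calculus of fractions, and we obtain (2).

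Finally, the sequence \eqref{eq:les} maps to its colimit by the identity on every third term. The associated Mayer--Vietoris sequence is the one in (3). Its terms other than $\Hom^m_\Q(E,F)$ are finite dimensional by \cref{lem:modules}, which gives the last assertion.
\end{proof}

\subsection{A stability condition on the quotient}
The slope of a torsion-free sheaf $E$ is $H\cdot c_1(E)/\rk E$, and torsion sheaves have slope $+\infty$. Let $\B\subseteq\D^b(X)$ be the usual tilted heart at slope $\mu$, see \cite{Br08}. It consists of the complexes $E$ with cohomology sheaves in degrees $-1$ and $0$ such that all HN slopes of $\mathcal{H}^{-1}(E)$ are at most $\mu$ and all HN slopes of $\mathcal{H}^0(E)$ are greater than $\mu$. The heart $\B$ is preserved by $g$, and it is noetherian because $\mu$ is rational \cite[Lemma 6.17]{MS}.

Let $\B_0\subseteq\B$ consist of the finite direct sums of the objects $L_i[1]$ and $gL_i[1]$.

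\begin{lemma}\label{lem:heart}
The following statements hold:
\begin{enumerate}
\item The objects $L_i[1]$ and $gL_i[1]$ are simple in $\B$, and $\B_0$ is a Serre subcategory.
\item For $E$ in $\B$, we have $\delta(E)\geq0$. If $\delta(E)=0$ and $E$ is not in $\B_0$, then $\rho(E)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $\delta\geq0$ follows from the definition of $\B$. If $\delta(E)=0$, then $\mathcal{H}^0(E)$ has finite length, and $\mathcal{H}^{-1}(E)$ is zero or slope semistable of slope $\mu$.

Let $L$ be a line bundle of slope $\mu$, and let $0\to A\to L[1]\to C\to0$ be exact in $\B$. Then $\delta(A)=\delta(C)=0$ and $\mathcal{H}^0(C)=0$, and we have an exact sequence
\[
0\to\mathcal{H}^{-1}(A)\to L\to\mathcal{H}^{-1}(C)\to\mathcal{H}^0(A)\to0
\]
whose last term has finite length. If $\mathcal{H}^{-1}(A)\neq0$, then the torsion-free sheaf $\mathcal{H}^{-1}(C)$ has rank zero, so $C=0$. If $\mathcal{H}^{-1}(A)=0$, then the sequence splits, since $L$ is locally free and $X$ is a surface. This forces $A=0$. Hence $L[1]$ is simple. As $\Hom^1(G,G)=0$, part (1) follows.

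An object of $\B$ with $\delta=0$ is an iterated extension of skyscraper sheaves and of objects $E[1]$, where $E$ is torsion-free and slope stable of slope $\mu$. A skyscraper sheaf has $\rho=10$. If $E$ has colength $\ell$ in its reflexive hull $E'$, then $\rho(E[1])=\rho(E'[1])+10\ell$. It therefore suffices to show that $\rho(E[1])>0$ when $E$ is locally free and is none of the $L_i$ or $gL_i$. In this case, stability gives $\Hom(L_i,E)=0$ and $\Hom^2(L_i,E)\cong\Hom(E,gL_i)^\vee=0$. Thus $\chi(L_i,E)\leq0$ for all $i$, and $\rho(E[1])\geq\rk E>0$.
\end{proof}

The objects with all $\B$-cohomologies in $\B_0$ are exactly those of $\N$. By \cref{lem:quotient}, the noetherian category $\B/\B_0$ is the heart of a bounded t-structure on $\Q$. By \cref{lem:heart}, the homomorphism $Z$ is a stability function on this heart. \Cref{lem:HN} thus shows that $(\B/\B_0,Z)$ is a stability condition on $\Q$. It is preserved by $g$. From now on, the words \emph{stable} and \emph{semistable} refer to this stability condition.

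We call an object of $\B$ \emph{reduced} if it has no non-zero subobject or quotient in $\B_0$. Every object of $\B/\B_0$ has a reduced representative. Indeed, since $\B_0$ is semisimple and morphism spaces are finite dimensional, we can first divide by the largest subobject in $\B_0$ and then take the kernel of the largest quotient in $\B_0$. Morphisms between reduced objects are the same in $\B$ and in $\B/\B_0$.

\begin{lemma}\label{lem:reduced}
Let $F$ be a reduced object of $\B$, and put $n_i(F)=\chi(L_i,F)$.
\begin{enumerate}
\item We have $\Phi F\cong\bigoplus_i(k_i^+\oplus k_i^-)^{\oplus n_i(F)}$. In particular, the even and odd parts of $V_iF$ both have dimension $n_i(F)$.
\item If $F$ is stable, then $n_i(F)\leq q(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be one of the $L_i$ or $gL_i$. As $F$ is reduced, we have $\Hom^m(L[1],F)=0$ and $\Hom^m(F,gL[1])=0$ for $m\leq0$. By Serre duality, the space $\Hom^*(L,F)$ is concentrated in degree $0$. Its dimension is $\chi(L,F)=n_i(F)$, so (1) follows from \cref{lem:modules}.

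If $F$ is stable, then $gF$ is reduced and stable of the same phase. Hence $\hom^0(F,F)=1$ and $\hom^2(F,F)=\hom^0(F,gF)\leq1$. As $F$ and $gF$ both lie in $\B$, the space $\Hom^*(F,F)$ is concentrated in degrees $0$, $1$ and $2$. This gives $\chi(F,F)\leq2$, and therefore $n_i(F)^2\leq q(F)+2$. Since $Z(F)\neq0$, we have $q(F)\geq1$. For integers, these two inequalities imply $n_i(F)\leq q(F)$.
\end{proof}

\section{Self-extensions and t-structures on the Kuznetsov component}\label{sec:main}

For an object $E$ of $\Q$, we set
\[
h(E)=\sum_{i=1}^{10}\dim V_i^0E\cdot\dim V_i^1E
\qquad\text{and}\qquad
e(E)=\hom^1_\Q(E,E)-h(E).
\]
By \cref{lem:modules}, we have $\hom^1_\Sg(E,E)=2h(E)$. Both $h$ and $e$ are invariant under shifts. We begin by showing that $e$ satisfies Mukai's inequality. If all the spaces $V_i$ involved are zero, the proof is the classical one, see \cite[Lemma 2.7]{HMS}.

\begin{proposition}\label{prop:mukai}
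Let $F\xrightarrow{a}E\xrightarrow{b}R\xrightarrow{\theta}F[1]$ be a triangle in $\Q$ such that $\Hom_\Q(F,R)=0$ and $\Hom_\Q(F,gR)=0$. Then
\[
e(E)\geq e(F)+e(R).
\]
\end{proposition}

\begin{proof}
By \cref{prop:sequences}(2), the natural map $\Hom^m_\Q(R,F)\to\Hom^m_\Sg(R,F)$ is surjective for $m=1$ and injective for $m=2$.

Let $W$ be the space of all $x\in\Hom^1_\Q(E,E)$ with $b[1]\circ x\circ a=0$. Since $\Hom_\Q(F,R)=0$, each such $x$ determines unique morphisms $\alpha\colon F\to F[1]$ and $\beta\colon R\to R[1]$ with $xa=a[1]\alpha$ and $\beta b=b[1]x$. This defines a linear map
\[
\pi\colon W\longrightarrow\Hom^1_\Q(F,F)\oplus\Hom^1_\Q(R,R).
\]
We estimate its image and its kernel.

For each $i$, the morphism $\theta$ induces an odd map $\theta_i\colon V_iR\to V_iF$. Let $(p_0,p_1)$, $(r_0,r_1)$ and $(s_0,s_1)$ be the even and odd dimensions of $\operatorname{coker}\theta_i$, $\ker\theta_i$ and $\im\theta_i\subseteq V_iF$, respectively. We suppress the index $i$, and all sums below run over $i$. The dimensions of $V_iF$, $V_iR$ and $V_iE$ are
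\[
(p_0+s_0,\,p_1+s_1),\qquad(r_0+s_1,\,r_1+s_0),\qquad(p_0+r_0,\,p_1+r_1).
\]

By the axiom (TR3), the image of $\pi$ contains the kernel of the map
\[
(\alpha,\beta)\longmapsto\alpha[1]\theta+\theta[1]\beta\in\Hom^2_\Q(R,F).
\]
We may compute the rank of this map in $\Hom^2_\Sg(R,F)$. There its values are families of even maps $V_iR\to V_iF$ sending $\ker\theta_i$ into $\im\theta_i$. The rank is therefore at most
\begin{align*}
c&=\sum\bigl((r_0+s_1)(p_0+s_0)+(r_1+s_0)(p_1+s_1)-r_0p_0-r_1p_1\bigr)\\
&=h(F)+h(R)-\sum(p_0p_1+r_0r_1).
\end{align*}

The kernel of $\pi$ contains $a[1]\gamma b$ for every $\gamma\in\Hom^1_\Q(R,F)$. The morphisms $\gamma$ induce all families of odd maps $V_iR\to V_iF$. The image of $V_ib$ is $\ker\theta_i$, and the image of $V_ia$ is isomorphic to $\operatorname{coker}\theta_i$. Hence the morphisms $a[1]\gamma b$ span a subspace of $\Hom^1_\Sg(E,E)$ of dimension
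\[
c'=\sum(r_0p_1+r_1p_0)=h(E)-\sum(p_0p_1+r_0r_1).
\]

Altogether, we have
\[
\hom^1_\Q(E,E)\geq\dim W\geq\hom^1_\Q(F,F)+\hom^1_\Q(R,R)-c+c'.
\]
As $c'-c=h(E)-h(F)-h(R)$, this is the desired inequality.
\end{proof}

We next bound $e$ on the heart of $\Q$.

\begin{lemma}\label{lem:e-heart}
Let $F$ be a non-zero object of $\B/\B_0$. Then $e(F)\geq1+q(F)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is reduced. By \cref{lem:reduced}, the module $\Phi F$ is a direct sum of simple modules, and $h(F)=\sum_in_i(F)^2$. By \cref{lem:modules}(2), the map $\Hom^0_\Lambda(F,F)\to\Hom^0_\Sg(F,F)$ is surjective and $\Hom^1_\Lambda(F,F)=0$. \Cref{prop:sequences}(3) thus gives an exact sequence
\[
0\to\Hom^1(F,F)\to\Hom^1_\Q(F,F)\to\Hom^1_\Sg(F,F)\to\Hom^2(F,F).
\]
The space $\Hom^*(F,F)$ is concentrated in degrees $0$, $1$ and $2$, so we obtain
\begin{align*}
e(F)&\geq\hom^1(F,F)-\hom^2(F,F)+h(F)\\
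&=\hom^0(F,F)-\chi(F,F)+\sum_in_i(F)^2=\hom^0(F,F)+q(F).\qedhere
\end{align*}
\end{proof}

Combining the last two results gives a bound for arbitrary objects.

\begin{proposition}\label{prop:e}
Let $E$ be a non-zero object of $\Q$. Then $e(E)\geq2$, and $e(E)>\dim V_i^\varepsilon E$ for all $i$ and $\varepsilon$.
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_l$ be the HN factors of $E$. As $g$ preserves the stability condition, \cref{prop:mukai} applies to the triangle that splits off the factor of highest phase. By induction and \cref{lem:e-heart}, we get
\[
e(E)\geq\sum_{j=1}^l\bigl(1+q(F_j)\bigr)\geq2 .
\]

Up to shift, each $F_j$ has a filtration by stable objects $F_{j1},F_{j2},\dots$ of a single phase, and we choose these to be reduced. Since $Z$ is injective on $\Pi$, their classes in $\Pi$ are positive multiples of one another. Hence $q(F_j)\geq\sum_sq(F_{js})$. The functor $V_i$ is homological, so \cref{lem:reduced} yields
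\[
\dim V_i^\varepsilon E\leq\sum_{j,s}n_i(F_{js})\leq\sum_{j,s}q(F_{js})\leq\sum_jq(F_j)<e(E).\qedhere
\]
\end{proof}

So far we have considered all objects of $\D^b(X)$. The next lemma records what is special about those in the Kuznetsov component.

\begin{lemma}\label{lem:Ku}
Let $E$ be an object of $\Ku(X)$.
\begin{enumerate}
\item If $E$ has no non-zero direct summand in $\N$, then $\Phi E$ is a direct sum of shifts of the modules $k_i^-$.
\item If $E$ lies in $\N$, then it lies in the thick subcategory generated by $S_1,\dots,S_{10}$. If moreover $\Hom^{m}(E,E)=0$ for all $m<0$, then $E$ is a direct sum of shifts of the $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\Ku(X)$, \cref{lem:modules}(4) applies to $\Phi E$. A shift of $C_{i,n}$ is perfect, and so it is of the form $\Phi N$ with $N$ in $\N$. If $\Phi N$ is a direct summand of $\Phi E$, then the inclusion and the retraction lift to $\D^b(X)$ by \cref{prop:sequences}(1), and $N$ is a direct summand of $E$. This proves (1).

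If $E$ lies in $\N$, then $\Phi E$ is perfect. As $k_i^-$ is non-zero in $\Sg$, only shifts of the $C_{i,n}$ occur in $\Phi E$. This applies to $E=S_i$. By \eqref{eq:S}, the cohomology of $\Phi S_i$ is two-dimensional and lies in degrees $0$ and $3$. The cohomology of $C_{i,n}$ lies in degrees $-1$ and $2n$. Hence $\Phi S_i$ is a shift of $C_{i,1}$. Part (2) now follows from two properties of the module $K[u]/(u^n)$. It is an iterated extension of shifts of $K[u]/(u)$, and for $n\geq2$ multiplication by $u$ is a non-zero endomorphism of degree $-2$.
\end{proof}

In particular, the intersection $\N\cap\Ku(X)$ is the thick subcategory generated by the $S_i$. We can now prove the estimate stated in the introduction.

\begin{theorem}\label{thm:estimate}
Let $E$ be a non-zero object of $\Ku(X)$ with no non-zero direct summand in $\N$. Then $\hom^1(E,E)\geq2$, and
\[
\hom^1(E,E)>\hom^m(E,S_i)\qquad\text{for all $i$ and $m$.}
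\]
\end{theorem}

\begin{proof}
By \cref{lem:Ku}, the module $\Phi E$ is a direct sum of objects $k_i^-[-j]$. The space
\[
\Hom^1_\Lambda(k_i^-[-j],k_i^-[-j'])=K[u]^{1+j-j'}
\]
is one-dimensional if $j'-j$ is positive and odd, and is zero otherwise. So every unordered pair of summands with the same index $i$ and with shifts of opposite parity contributes exactly one dimension to $\Hom^1_\Lambda(E,E)$. This means that $\hom^1_\Lambda(E,E)=h(E)$. By \cref{prop:sequences}(3), we obtain
\[
\hom^1(E,E)\geq\hom^1_\Q(E,E)+\hom^1_\Lambda(E,E)-\hom^1_\Sg(E,E)=e(E).
\]

By \cref{lem:S}(2), the number $\hom^m(E,S_i)$ is the multiplicity of $k_i^-[m-3]$ in $\Phi E$. It is hence at most $\dim V_i^\varepsilon E$ for one of the two parities $\varepsilon$. Since $E$ is non-zero in $\Q$, both inequalities follow from \cref{prop:e}.
\end{proof}

The theorem describes where the rigid objects of $\Ku(X)$ lie. For $3$-spherical objects, a classification was given in \cite{LNSZ} by a different method.

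\begin{corollary}
Every object $E$ of $\Ku(X)$ with $\hom^1(E,E)\leq1$ lies in the thick subcategory generated by $S_1,\dots,S_{10}$.
\end{corollary}

\begin{proof}
Apply \cref{thm:estimate} to the indecomposable direct summands of $E$, and use \cref{lem:Ku}(2).
\end{proof}

We now turn to t-structures.

\begin{theorem}\label{thm:t-structures}
Let $\A$ be the heart of a bounded t-structure on $\Ku(X)$. For each $i$, there is an integer $m$ such that $S_i$ lies in $\A[m]$.
\end{theorem}

\begin{proof}
Splitting off the lowest cohomology of $S_i$ with respect to $\A$ gives a triangle
\[
P\longrightarrow S_i\longrightarrow R\longrightarrow P[1],
\]
where $P$ is a non-zero object of some $\A[n]$ and $\Hom^{m}(P,R)=0$ for all $m\leq0$. By the Krull--Schmidt property, we can write $P=P_0\oplus N$, where $N$ lies in $\N$ and $P_0$ has no non-zero direct summand in $\N$.

Since $\Hom(P_0,R)=0$, the map $\Hom^1(P_0,P)\to\Hom^1(P_0,S_i)$ is injective. Hence $\hom^1(P_0,P_0)\leq\hom^1(P_0,S_i)$, and \cref{thm:estimate} forces $P_0=0$.

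Thus $P$ lies in $\N$. It has no self-extensions of negative degree, so by \cref{lem:Ku}(2) it is a direct sum of shifts of the objects $S_j$. The morphism $P\to S_i$ is non-zero, because $P\neq0$ and $\Hom^{-1}(P,R)=0$. As $\Hom^*(S_j,S_i)=0$ for $j\neq i$, some shift of $S_i$ is a direct summand of $P$. The result follows, since hearts are closed under direct summands.
\end{proof}

The main result is an immediate consequence.

\begin{theorem}\label{thm:main}
The Kuznetsov component of a polarized orthogonal collection on an Enriques surface admits no stability condition. In fact, no heart of a bounded t-structure on it admits a stability function. This applies to every orthogonal collection of ten line bundles on an unnodal Enriques surface.
\end{theorem}

\begin{proof}
Let $\A$ be the heart of a bounded t-structure on $\Ku(X)$. By \cref{thm:t-structures}, it contains a shift of $S_1$. By \cref{lem:S}(1), this non-zero object has torsion class in $K_0(\A)=K_0(\Ku(X))$. Every homomorphism $K_0(\A)\to\mathbb{C}$ therefore vanishes on it, and so cannot be a stability function. The last assertion follows from \cref{ex:unnodal}.
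\end{proof}

\begin{remark}
\Cref{thm:t-structures} is not vacuous. The direct sums of the objects $L_i[1]$ form a Serre subcategory of $\B$, so \cref{lem:quotient} gives a bounded t-structure on $\D^b(X)/\langle L_1,\dots,L_{10}\rangle\simeq\Ku(X)$. The category $\Ku(X)$ thus has bounded t-structures and a numerical Grothendieck group of rank two, and both $\D^b(X)$ and $\Q$ have stability conditions. The obstruction lies only in the ten objects $S_i$.
\end{remark}

\begin{remark}
The orthogonality of the line bundles is used to show that $\Sg$ is semisimple. Having ten of them is what makes $q$ positive definite. Our results therefore do not cover the non-orthogonal collections on nodal surfaces considered in \cite{LSZ}, nor the orthogonal complements of fewer than ten line bundles.
\end{remark}

\end{document}
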